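\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}\newcommand{\E}{\mathbb E}\newcommand{\X}{\mathbb X}
\renewcommand{\H}{\mathcal H}\renewcommand{\L}{\mathcal L}\renewcommand{\P}{\mathbf P}
\newcommand{\I}{\mathcal I}\newcommand{\J}{\mathcal J}\newcommand{\K}{\mathcal K}
\newcommand{\EE}{\mathcal E}\newcommand{\RR}{\mathcal R}\newcommand{\TT}{\mathcal T}
\newcommand{\uu}{\mathbf u}\newcommand{\ind}{\mathbf 1}
\newcommand{\al}{\alpha}\newcommand{\g}{\gamma}\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}\newcommand{\Ld}{\Lambda}\newcommand{\ld}{\lambda}
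\newcommand{\ft}{\widehat}\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}\newcommand{\ges}{\gtrsim}
\newcommand{\jb}[1]{\langle #1\rangle}\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[Sharp initial regularity for 3-$d$ stochastic NLW]
{Sharp regularity of initial data for the three-dimensional stochastic nonlinear wave equation with quadratic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the renormalized quadratic wave equation on $\T^3$ with additive space-time white noise is locally well-posed in $H^s\times H^{s-1}$ if and only if $s>0$. Gubinelli, Koch, and Oh treated $s>\frac14$. At $s=0$, a generic datum admits no solution. We also show that the exceptional null set can be chosen independently of the data if and only if $s>\frac12$. When the noise is rougher by $\al<\frac14$ derivatives, the two thresholds are $0$ and $\frac12+\al$. The main new ingredient is that the wave operator with the stochastic convolution as a potential has the same inverse as the free one, up to an operator which is smoothing on space-time $L^1$.
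\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The quadratic stochastic wave equation with rough data}

We study the stochastic nonlinear wave equation (SNLW) on $\T^3=(\R/2\pi\Z)^3$ given formally by
\[
\dt^2u+(1-\Delta)u=-u^2+\infty+D^\al\xi,\qquad D=\jb\nabla=\sqrt{1-\Delta},
\]
where $\xi$ is a space-time white noise and $\al\ge0$. The principal case is $\al=0$. Our goal is to find all $s$ for which this equation can be solved with deterministic real-valued data in $\H^s=H^s(\T^3)\times H^{s-1}(\T^3)$.

Give $\T^3$ the normalized measure and let $e_n=e^{in\cdot x}$. Write $\xi=\sum_n\dot\beta_ne_n$, where the complex Brownian motions $\beta_n$ are independent apart from $\beta_{-n}=\overline{\beta_n}$, and $\E|\beta_n(t)|^2=t$. The stochastic convolution $\Psi$ is given by
\begin{equation}\label{Psi}
\ft\Psi(n,t)=\jb n^{\al-1}\int_0^t\sin((t-t')\jb n)\,d\beta_n(t').
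\end{equation}
Let $\pi_N$ project onto $\{|n|\le N\}$, and set $\Psi_N=\pi_N\Psi$ and $\sigma_N(t)=\E[\Psi_N(t,x)^2]$. By Doob's inequality, $\Psi_N\to\Psi$ almost surely in $C([0,T];H^{-\frac12-\al-\eps})$ for all $T,\eps>0$. The renormalized equation is
\begin{equation}\label{SNLW}
\begin{cases}
\dt^2u_N+(1-\Delta)u_N=-u_N^2+\sigma_N+D^\al\pi_N\xi\\
(u_N,\dt u_N)|_{t=0}=\uu,
\end{cases}
\end{equation}
understood in the Duhamel sense. If $\uu\in\H^s$ with $s>0$, it has a unique maximal solution in $C([0,T_N);H^r)$ for $0<r\le\min(s,\frac12)$, and $T_N=T_N(\uu)$ does not depend on $r$; see Lemma~\ref{LEM:det}. Here is our main result.

\begin{theorem}\label{THM:1}
Let $0\le\al<\frac14$ and $s>0$. Fix $0<r\le s$ with $r<\frac12-2\al$. Given $\uu\in\H^s$, there exist a stopping time $T_\infty=T_\infty(\uu)$ and a process $u$ such that, almost surely, $T_\infty>0$, $u-\Psi\in C([0,T_\infty);H^r)$, and the following hold.

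\textup{(i)} For every $T<T_\infty$, we have $T_N>T$ for large $N$, and $u_N-\Psi_N\to u-\Psi$ in $C([0,T];H^r)$. In particular, $u_N\to u$ in $C([0,T];H^{-\frac12-\al-\eps})$ for every $\eps>0$.

\textup{(ii)} If $T_\infty<\infty$, then $u-\Psi$ is unbounded in $H^r$ on $[0,T_\infty)$.

\noindent
The solution is continuous in probability with respect to the data: if $\uu_j\to\uu$ in $\H^s$ and $N_j\to\infty$ in $\N\cup\{\infty\}$, then, along a subsequence, \textup{(i)} holds almost surely for the solutions with data $\uu_j$ and cutoff $N_j$.
\end{theorem}

Gubinelli, Koch, and Oh \cite[Theorem 1.1]{GKO} proved the convergence of $u_N$ on a short random interval for $\al=0$ and $s>\frac14$, using paracontrolled calculus. To our knowledge, this condition on the data has not been lowered since. Oh, Okamoto, and Tolomeo \cite{OOT2} adapted that local theory to construct global dynamics for the damped equation with Gibbsian data. Zhao \cite{Zhao} treated a quadratic system with two distinct speeds and noises of order less than $\frac18$. For the quadratic equation in two dimensions see \cite{OO,LLLOT}, and for cubic equations in three dimensions see \cite{OOT1,Bri,OWZ,BDNY}.

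Without noise, the quadratic wave equation on $\R^3$ is locally well-posed for $s>0$ \cite{LS}, and Lindblad \cite{Lin1,Lin2} gave counterexamples at $s=0$. Thus Theorem~\ref{THM:1} says that the noise costs no regularity. The next theorem says that the noise and the renormalization do not improve the threshold either.

\begin{theorem}\label{THM:2}
Let $0\le\al<\frac14$. There is a deterministic dense $G_\dl$ set $\mathcal B\subset\H^0$ such that the following hold for every $\uu\in\mathcal B$.

\textup{(i)} Almost surely, for every $T>0$ and $N\in\N$, the equation \eqref{SNLW} has no solution in $L^2([0,T]\times\T^3)$. Neither does the limiting equation, namely \eqref{v2} below with $N=\infty$.

\textup{(ii)} If $\uu_j\in\bigcup_{s>0}\H^s$ and $\uu_j\to\uu$ in $\H^0$, then $\sup_{N\le\infty}T_N(\uu_j)\to0$ in probability.
\end{theorem}

In particular, Theorem~\ref{THM:1} fails for every $s\le0$.

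The null set in Theorem~\ref{THM:1} depends on $\uu$, as it does in \cite{GKO}. It is remarked there that this dependence can be removed if $\al=0$ and $s>\frac12$. We show that this second threshold is also exact.

\begin{theorem}\label{THM:3}
Let $0\le\al<\frac14$.

\textup{(i)} Let $s>\frac12+\al$. On a single event of probability one, Theorem \ref{THM:1}\,\textup{(i)} and \textup{(ii)} hold for all $\uu\in\H^s$, and the solution depends continuously on $\uu$.

\textup{(ii)} Let $0<s\le\frac12+\al$. Almost surely, the set of $\uu\in\H^s$ with $\liminf_{N\to\infty}T_N(\uu)=0$ contains a dense $G_\dl$ subset of $\H^s$.
\end{theorem}

Our subject is the regularity of the data, and we carry the parameter $\al$ because the proof allows it. For $\al\ge\frac14$, the second Picard iterate diverges, as shown by Oh and Okamoto \cite{OO}; see also \cite{Deya}. For completeness, we check that the conclusion of Theorem~\ref{THM:1} fails as well.

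\begin{proposition}\label{PROP:al}
Let $\al\ge\frac14$, $s>0$, and $\uu\in\H^s$. For all $r,\tau,C_0>0$, we have
\[
\lim_{N\to\infty}P\big(T_N>\tau\text{ and }\|u_N-\Psi_N\|_{C([0,\tau];H^r)}\le C_0\big)=0.
\]
\end{proposition}

Hence the conclusion of Theorem~\ref{THM:1} holds for all $\uu\in\H^s$, with some $r>0$, exactly when $s>0$ and $\al<\frac14$. Proposition~\ref{PROP:al} makes no claim about convergence in weaker topologies.

\subsection{The wave operator with a random potential}

Let $S(t)(u_0,u_1)=\cos(tD)u_0+D^{-1}\sin(tD)u_1$, and set
\[
\I F(t)=\int_0^t\frac{\sin((t-t')D)}DF(t')\,dt',\quad z=S(t)\uu,\quad
A_Nv=\I(\Psi_Nv),\quad Y_N=\I(\Psi_N^2-\sigma_N).
\]
With the Da~Prato--Debussche decomposition $u_N=\Psi_N+v$, the equation \eqref{SNLW} becomes
\begin{equation}\label{v1}
(1+2A_N)v=z-Y_N-\I(v^2).
\end{equation}
A pathwise definition of $\Psi v$ requires $v$ to have more than $\frac12+\al$ derivatives. In \cite{GKO}, the term $\I(v^2)$ is therefore placed in a remainder of regularity above $\frac12$, and this is the source of the condition $s>\frac14$. For small $s$, we know little more about $v^2$ than its integrability.

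We show that integrability is enough. Since $\Psi_N$ is smooth in $x$, the Volterra operator $1+2A_N$ is invertible on $C([0,T];H^\rho)$ for every $\rho\in\R$. Hence \eqref{v1} is equivalent to
\begin{equation}\label{v2}
v=z+Z_N(\uu)-\I(v^2)+\EE_N(v^2),
\end{equation}
where
\begin{equation}\label{ZE}
Z_N(\uu)=-(1+2A_N)^{-1}(Y_N+2A_Nz),\qquad \EE_N=2(1+2A_N)^{-1}A_N\I.
\end{equation}
Note that $\I-\EE_N$ is the forward inverse of $\dt^2+1-\Delta+2\Psi_N$. The operator $\EE_N$ is \emph{causal}: its output on $[0,t]$ depends only on its input on $[0,t]$. The space $X^{r,\g}_T\subset C([0,T];H^r)$ below is defined in \eqref{X}, and $\L$ denotes a space of bounded operators with the operator norm.

\begin{proposition}\label{PROP:main}
Let $0\le\al<\frac14$ and $0<r<\frac12-2\al$. There is $\g>\frac12$ such that the following hold for every $T>0$.

\textup{(i)} Almost surely, $\EE_N$ converges to a limit $\EE_\infty$ in $\L(L^1([0,T]\times\T^3);X^{r,\g}_T)$.

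\textup{(ii)} For each $\uu\in\H^0$, $Z_N(\uu)$ converges almost surely to a limit $Z_\infty(\uu)$ in $X^{r,\g}_T$. If $\uu_j\to\uu$ in $\H^0$, then $\sup_N\|Z_N(\uu_j)-Z_N(\uu)\|_{X^{r,\g}_T}\to0$ in probability.
\end{proposition}

The reason for (i) is that the norm of an operator on $L^1$ can be tested on point masses. These form a deterministic four-parameter family. Thus we retain the full stochastic cancellation, up to an arbitrarily small loss, however the input $v^2$ is correlated with the noise. The same estimate is the basis of the negative results, since it allows us to use the positivity of the free wave kernel.

\begin{proof}[Proof of Theorem \ref{THM:1}]
For $N\le\infty$, the equation \eqref{v2} has the form $v=f_N-\J_N(v^2)$, with $f_N=z+Z_N(\uu)$ and $\J_N=\I-\EE_N$. By Proposition~\ref{PROP:main} and the Strichartz estimate \eqref{Str}, the deterministic Lemma~\ref{LEM:det} applies almost surely, and $(f_N,\J_N)\to(f_\infty,\J_\infty)$. Let $v$ be the maximal solution for $N=\infty$, let $T_\infty$ be its lifespan, and set $u=\Psi+v$. Lemma~\ref{LEM:det} gives (i) and (ii), and shows that $T_\infty$ does not depend on $r$. The continuity statement follows in the same way from Proposition~\ref{PROP:main}\,(ii).

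Up to a null set, $\{T_\infty>t\}$ is the event that $T_N>t$ for large $N$ and $u_N-\Psi_N$ converges in $C([0,t];H^r)$. Hence $T_\infty$ is a stopping time for the completed filtration of the noise.
\end{proof}

\begin{remark}\rm
Several ingredients come from earlier work. Treating an iterated product with $\Psi$ as a random operator, and using the oddness of the sine kernel in its expectation, are ideas of \cite{GKO}. The resonant product is taken as an additional unknown in \cite{OOT1,OOT2}. Our lattice counting and random matrix bounds are of the type used in \cite{DNY,Bri,OWZ,BDNY}, and Young integration in the interaction representation appears in \cite{Gub,CLO}.

Concentration along a light ray is the mechanism of Lindblad's examples. Positivity of the kernel goes back to John \cite{John}, and the test function method is classical; see \cite{LLLOT} for a recent stochastic application. Generic pathological data for supercritical wave equations were constructed in \cite{ST}. Perturbations correlated with the noise, as in Section~\ref{SEC:flow}, are familiar from support theorems \cite{CF}.
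\end{remark}

\section{Notations and basic lemmas}

The letters $K,L,M$ denote numbers in $\{1,2,4,\dots\}$. We write $n\sim L$ for $L\le\jb n<2L$, and $\P_L$ for the sharp projector onto these frequencies. The relation $L\ll M$ means $16L\le M$, and $\vee$ denotes a maximum. The letters $I,J$ denote subintervals of $[0,T]$. Implicit constants may depend on $T$ and on fixed exponents, but never on $N$.

\subsection{Function spaces}

The \emph{profiles} of $v\in C_TH^r\cap C^1_TH^{r-1}$ are
\[
v_\pm(t)=\tfrac12e^{\mp itD}(v\mp iD^{-1}\dt v)(t).
\]
They satisfy
\begin{equation}\label{prof}
v=e^{itD}v_++e^{-itD}v_-,\qquad (\I F)_\pm(t)=\mp\frac i2\int_0^te^{\mp it'D}D^{-1}F(t')\,dt'.
\end{equation}
For $0<\g<1$, let $X^{r,\g}=X^{r,\g}_T$ be the Banach space with norm
\begin{equation}\label{X}
\|v\|_{X^{r,\g}_T}=\sum_\pm\bigg(\|v_\pm(0)\|_{H^r}+\sup_{0\le t'<t\le T}\frac{\|v_\pm(t)-v_\pm(t')\|_{H^r}}{(t-t')^\g}\bigg).
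\end{equation}
From now on, $\g=\frac12+\dl$ and $\g'=\frac12+2\dl$, where $\dl>0$ is small and is fixed in Section~\ref{SEC:op}.

\begin{lemma}[Young]\label{LEM:Y}
Let $q$ be a bounded measurable matrix-valued function on $[0,T]$ with $\|\int_Jq\,dt\|\le C_q|J|^{\g'}$ for all $J$. Then $\|\int_Iq(t)a(t)\,dt\|\les C_q|I|^{\g'}\|a\|_{C^\g}$, with a constant independent of the dimensions.
\end{lemma}

\begin{proof}
Divide $I$ into $2^j$ equal intervals and replace $a$ on each by its value at the left endpoint. For $j=0$, the bound is clear. Passing from $j$ to $j+1$ changes the integral by at most $C_q2^j(2^{-j}|I|)^{\g+\g'}\|a\|_{C^\g}$, which is summable in $j$.
\end{proof}

\subsection{On lattice point counting}

Set
\[
\varpi(n,m)=\jb n^{-2}\jb{n-m}^{2\al-2},\qquad c(L,M)=(L\vee M)^{\al-\frac12}M^{-\frac12},
\]
and let $\kappa(n,m)=\pm\jb n\pm\jb{n-m}\pm\jb m$, with any fixed choice of signs.

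\begin{lemma}\label{LEM:count}
For $a\in\Z^3$, $\ld\in\R$, $R\ge1$, and $m\sim M$, we have
\begin{gather}
\#\big\{n\in\Z^3:|n|\le R,\ |\jb{n+a}\pm\jb n-\ld|\le1\big\}\les R^2+R^3\jb a^{-1},\label{c1}\\
\sum_{n\sim L,\ |\kappa(n,m)-\ld|\le1}\varpi(n,m)\les c(L,M)^2\log(2L).\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{c1}, we may assume $a\ne0$. Put $\rho_1=|x|$ and $\rho_2=|x+a|$. The unit cubes centered at the points being counted lie in the region $\rho_1\les R$, $|\rho_2\pm\rho_1-\ld|\les1$. In these coordinates the volume element is $2\pi|a|^{-1}\rho_1\rho_2\,d\rho_1d\rho_2$, so the region has volume $\les R^2(R+|a|)/|a|$.

If $L\ll M$ or $M\ll L$, then $\varpi\les L^{-2}(L\vee M)^{2\al-2}$, and by \eqref{c1} the sum in \eqref{c2} has $\les L^2(L\vee M)/M$ terms. Otherwise $L$ and $M$ are comparable. We then apply \eqref{c1} to the variable $n-m\sim K\les L$ and obtain the bound $\sum_{K\les L}L^{-2}K^{2\al-2}K^2$.
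\end{proof}

\begin{lemma}\label{LEM:sieve}
Let $j\in\{1,2\}$. Suppose that points $\kappa_\ell\in\R^j$ carry weights $\varpi_\ell\ge0$, with total weight at most $\mathfrak m$ in each unit cube. For every measurable $U\subset[0,T]^j$, we have
\[
\sum_\ell\varpi_\ell\Big|\int_Ue^{i\kappa_\ell\cdot t}dt\Big|^2\les\mathfrak m|U|.
\]
\end{lemma}

\begin{proof}
By Sobolev's inequality on each unit cube, the sum is $\les\mathfrak m\|\ft{\ind_U}\|_{H^2(\R^j)}^2$. Now apply Plancherel's theorem.
\end{proof}

\subsection{Strichartz estimates and a deterministic equation}

Let $0<r\le\frac12$ and $p_r=\frac2{2-r}$. The Strichartz estimate \cite[Lemma 2.4]{GKO}, with the dual $r$-admissible pair $(\frac2{1+r},p_r)$, gives
\begin{equation}\label{Str}
\|\I F\|_{C_TH^r}\les\|F\|_{L^{2/(1+r)}_TL^{p_r}_x}\les\|F\|_{L^2_TL^{p_r}_x}.
\end{equation}
For $T>1$, we subdivide the time interval. By Sobolev's inequality,
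\begin{equation}\label{Sob}
\|v_1v_2\|_{L^{p_r}}\les\|v_1\|_{H^{3r/4}}\|v_2\|_{H^{3r/4}}.
\end{equation}

\begin{lemma}\label{LEM:det}
Let $f\in C(\R_+;H^r)$, and let $\J$ be a causal operator belonging to $\L(L^2_TL^{p_r}_x;C_TH^r)$ for every $T$. Then $v=f-\J(v^2)$ has a unique maximal solution $v\in C([0,T^*);H^r)$, with $T^*>0$. If $T^*<\infty$, then $v$ is unbounded in $H^{3r/4}$.

If $T<T^*$ and $(f_j,\J_j)\to(f,\J)$ in the above norms on $[0,T]$, then the corresponding solutions exist on $[0,T]$ for large $j$ and converge to $v$ in $C_TH^r$.
\end{lemma}

The blowup criterion in $H^{3r/4}$ shows that $T^*$ is the same for all $r$ in any interval on which the hypotheses hold.

\begin{proof}
Suppose that $v$ is a solution on $[0,t_1)$, bounded in $H^{3r/4}$; we allow $t_1=0$. By \eqref{Sob}, $f_1=f-\J(\ind_{[0,t_1)}v^2)$ is continuous in $H^r$. For small $h$, the map $w\mapsto f_1-\J(\ind_{[t_1,t_1+h]}w^2)$ is a contraction on a ball of $C([t_1,t_1+h];H^r)$, since the $L^2$ norm in time provides a factor $h^{1/2}$. This proves existence and the blowup criterion. As long as $\|v_j-v\|_{H^r}\le1$, causality and \eqref{Sob} give
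\[
\|v_j(t)-v(t)\|_{H^r}^2\le o(1)+C\int_0^t\|v_j-v\|_{H^r}^2\,dt'.
\]
Gronwall's inequality yields the stability statement, and uniqueness follows in the same way.
\end{proof}

\subsection{Tools from stochastic analysis}

We use four standard facts; see \cite{Jan} for the first two.
\begin{itemize}
\item A $j$-fold Wiener integral with kernel $f$ has variance at most $j!\|f\|_{L^2}^2$, with equality if $f$ is symmetric.
\item On Hilbert space valued Wiener chaos of bounded order, the $L^p(\Omega)$ norms, $2\le p<\infty$, are equivalent.
\item If $Q$ is a centered Gaussian $d_1\times d_2$ matrix and $\sigma^2=\|\E QQ^*\|\vee\|\E Q^*Q\|$, then $P(\|Q\|\ge\ld)\le(d_1+d_2)e^{-\ld^2/2\sigma^2}$ \cite[Theorem 1.5]{Tro}.
\item If $Q\ne0$ is a polynomial of degree at most $4$ in Gaussian variables, then $P(|Q|\le\eps\E|Q|)\le C\eps^{1/4}$ with an absolute constant \cite{CW}. By approximation, this holds on Wiener chaos of order at most $4$.
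\end{itemize}

In any estimate, $\Ld$ denotes the largest dyadic parameter involved. We write $V\prec d$ if
\[
\|V\|_{L^p(\Omega)}\le C_{p,\dl,T}\,\Ld^{C\dl}d\qquad\text{for all }p<\infty,
\]
where the constant $C$ in the exponent is absolute.

\begin{lemma}\label{LEM:net}
Let $Q=Q(I,J,\theta,N)$ be a random vector or matrix depending on intervals $I,J$, on $\theta\in[0,T]\times\T^3$, and on $N\in\N$, and constant in $N$ for $N\ge4\Ld$. Suppose that $\|Q\|\le\Theta|I||J|$ and that $Q$ is $\Theta$-Lipschitz in $\theta$ and in the endpoints of $I,J$. Here $\|\Theta\|_{L^p(\Omega)}\les_p\Ld^{C_1}$ for all $p<\infty$, with $C_1$ absolute. If $d\ge\Ld^{-C_1}$ and $\|Q\|\prec d(|I||J|)^{1/2}$ uniformly over fixed values of the parameters, then
\[
\sup_{I,J,\theta,N}(|I||J|)^{-\g'}\|Q\|\prec d.
\]
The same holds when $J$ or $\theta$ is absent.
\end{lemma}

\begin{proof}
Let $V=\sup(|I||J|)^{-1/2}\|Q\|$ and $\eps=\Ld^{-4C_1}$. If $|I|\le\eps$ or $|J|\le\eps$, the quotient is $\les\Theta\eps^{1/2}\prec d$. Otherwise, move $\theta$ and the endpoints to a grid of mesh at most $\eps^2$. The lengths grow by a bounded factor, and $Q$ changes by $O(\Theta\eps^2)=O(\Theta\eps(|I||J|)^{1/2})$. There are $O(\Ld^C)$ grid points and relevant values of $N$, so the maximum over them costs $\Ld^{C/p}$ in $L^p(\Omega)$. Taking $p\ge1/\dl$, we get $V\prec d$. The supremum in the statement is at most $V^{1-4\dl}\Theta^{4\dl}$.
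\end{proof}

In our applications, $Q$ is a time integral of a finite Fourier sum containing at most three Gaussian factors. The hypotheses on $\Theta$ then hold with
\[
\Theta=C\Ld^C\Big(1+\max_{|k|\le4\Ld}\sup_{t\le T}|\ft\Psi(k,t)|\Big)^3
\]
or its obvious analogue, and we do not mention them again.

\section{On the stochastic terms: the highest order chaos}

Until Section~\ref{SEC:al}, we assume $0\le\al<\frac14$. Let $j\in\{1,2\}$, let $L_0,\dots,L_j$ be dyadic, and let $U\subset[0,T]^j$ be measurable. For any choice of signs, define a random operator on $\P_{L_0}L^2$ by
\begin{equation}\label{Q}
Q(U)e_{n_0}=\sum_{n_1\sim L_1,\dots,n_j\sim L_j}e_{n_j}\int_U\prod_{\ell=1}^j\frac{e^{it_\ell(\pm\jb{n_\ell}\pm\jb{n_{\ell-1}})}}{\jb{n_\ell}}
:\!\prod_{\ell=1}^j\ft\Psi_N(n_\ell-n_{\ell-1},t_\ell)\!:dt,
\end{equation}
where the colons denote the Wick product. Let $Q^\Psi(U)$ be the function obtained from the right-hand side by deleting $e^{\pm it_1\jb{n_0}}$, inserting $\ft\Psi_N(n_0,t_1)$ in the Wick product, and summing over $n_0\sim L_0$.

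\begin{lemma}\label{LEM:chain}
Let $d=|U|^{1/2}\prod_{\ell=1}^jc(L_\ell,L_{\ell-1})$. Then:

\textup{(i)} $\|Q(U)f\|_{L^2}\prec d\|f\|_{L^2}$ for every deterministic $f$;

\textup{(ii)} $\|Q^\Psi(U)\|_{L^2}\prec dL_0^{\al+1/2}$;

\textup{(iii)} if $j=1$, then $\|Q(U)\|_{\L(L^2;L^2)}\prec d\,(1\vee L_0/L_1)^{3/2}$.
\end{lemma}

\begin{proof}
(i) Insert \eqref{Psi} into \eqref{Q} and expand the sines into exponentials. Each Fourier coefficient is a sum of boundedly many $j$-fold Wiener integrals in the variables $(n_\ell-n_{\ell-1},t'_\ell)$. Thus, up to a sum over signs,
\[
\E\|Q(U)e_{n_0}\|_{L^2}^2\les\int_{[0,T]^j}\sum_{n_1,\dots,n_j}\prod_{\ell=1}^j\varpi(n_\ell,n_{\ell-1})
\Big|\int_{U_{t'}}e^{i\sum_\ell t_\ell\kappa(n_\ell,n_{\ell-1})}dt\Big|^2dt',
\]
where $U_{t'}=\{t\in U:t_\ell>t'_\ell\text{ for all }\ell\}$. We use Lemma~\ref{LEM:sieve}, estimating the weight of a unit cube by \eqref{c2}, first in $n_j$ and then, if $j=2$, in $n_1$. The result is $\les d^2\log^2(2\Ld)$.

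The law of the noise is translation invariant, so the matrices $\E Q^*Q$ and $\E QQ^*$ are diagonal in the Fourier basis. This extends the second moment bound to all $f$. Equivalence of moments gives (i).

(ii) There is one more Wiener variable $(n_0,t_0')$, with squared weight $\jb{n_0}^{2\al-2}$, and one more constraint $t_1>t_0'$. For fixed $(n_0,t'_0)$, the preceding estimate is unchanged. Summing over $n_0$ gives the factor $L_0^{2\al+1}$ in the variance.

(iii) The diagonal entries of $\E Q^*Q$ were bounded in (i). For those of $\E QQ^*$, we sum over $n_0$ with $n_1$ fixed. We have $\varpi(n_1,n_0)\les(L_0/L_1)^2\varpi(n_0,n_1)$ and $c(L_0,L_1)^2=(L_0/L_1)c(L_1,L_0)^2$. Hence the same argument bounds these entries by $Cd^2(L_0/L_1)^3\log(2\Ld)$. Now apply the Gaussian matrix inequality.
\end{proof}

Suppressing $N$, we set
\[
A_{L,M}=\P_LA_N\P_M,\qquad A_{L,M,K}=A_{L,M}A_{M,K}-\E[A_{L,M}A_{M,K}].
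\]
Let $Y_{M,K}$ be the second order chaos component of $A_{M,K}\Psi_N$, and let $Y_{L,M,K}$ be the third order component of $A_{L,M}A_{M,K}\Psi_N$. For $\theta=(t_0,y)\in[0,T]\times\T^3$, the fundamental solution with source $\theta$ is
\[
\phi_\theta(t)=\ind_{t>t_0}D^{-1}\sin((t-t_0)D)\dl_y.
\]

We adopt the following conventions in Lemmas \ref{LEM:dyad} and \ref{LEM:Gam}. The symbol $h$ stands either for $\phi_\theta$ or for $S(t)\uu$, with a fixed deterministic $\uu$ in the unit ball of $\H^0$. We write $\|\cdot\|_*$ for the norm of $X^{0,\g'}$, and $\|\cdot\|_\op$ for that of $\L(X^{0,\g};X^{0,\g'})$. \emph{Both include the supremum over $N$, and over $\theta$ when it is present.}

\begin{lemma}\label{LEM:dyad}
We have
\begin{gather}
\|A_{L,M}\|_\op\prec c(L,M)(1\vee M/L)^{3/2},\label{d1}\\
\|A_{M,K}h\|_*+\|Y_{M,K}\|_*\prec\Ld^{2\al-\frac12}.\label{d2}
\end{gather}
If $L\ll M$, then
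\begin{gather}
\|A_{L,M,K}h\|_*+\|Y_{L,M,K}\|_*\prec L^{-\frac34}\Ld^{2\al-\frac12},\label{d3}\\
\|A_{L,M,K}\|_\op\prec L^{-\frac34}\Ld^{2\al-\frac12}\qquad\text{for }K\le8M.\label{d4}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{prof}, the increment over $I$ of a profile of $A_{L,M}v$ is a linear combination of integrals $\int_Iq(t)v_\pm(t)dt$. Here $\int_Jq\,dt=Q(J)$, with $(L_0,L_1)=(M,L)$. So \eqref{d1} follows from Lemmas \ref{LEM:chain}\,(iii), \ref{LEM:net}, and \ref{LEM:Y}.

For $A_{L,M,K}v$, the corresponding integrals are $\int_0^Tq_I(t)v_\pm(t)dt$, where
\begin{equation}\label{qI}
\int_Jq_I\,dt=Q(U_{I,J}),\qquad U_{I,J}=\{t_1\in J,\ t_2\in I,\ t_1<t_2\},
\end{equation}
and $(L_0,L_1,L_2)=(K,M,L)$.

For both kinds of $h$, we can write
\begin{equation}\label{h}
\P_Kh=\ind_{t>t_0}\sum_\pm e^{\pm itD}f_\pm,\qquad\|f_\pm\|_{L^2}\les K^{1/2},
\end{equation}
with $f_\pm$ deterministic. The profile increments of $A_{M,K}h$ and $A_{L,M,K}h$ are therefore combinations of $Q(I\cap[t_0,T])f_\pm$ and $Q(U_{I,[t_0,T]})f_\pm$. Those of $Y_{M,K}$ and $Y_{L,M,K}$ are combinations of $Q^\Psi(I)$ and $Q^\Psi(U_{I,[0,T]})$. Observe that
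\[
K^{\al+\frac12}c(M,K)\le(M\vee K)^{2\al-\frac12},\qquad c(L,M)=M^{\al-1}\le L^{-\frac34}\quad\text{for }L\ll M.
\]
Thus Lemma~\ref{LEM:chain}\,(i), (ii) and Lemma~\ref{LEM:net} give \eqref{d2} and \eqref{d3}.

For \eqref{d4}, we combine two bounds. Summing Lemma~\ref{LEM:chain}\,(i) over $f=e_n$, $n\sim K$, controls the Hilbert--Schmidt norm of \eqref{qI}. By Lemma~\ref{LEM:net}, and Lemma~\ref{LEM:Y} for each fixed $I$, we obtain
\[
\|A_{L,M,K}\|_\op\prec K^{\frac32}c(L,M)c(M,K)\les KM^{2\al-\frac32}.
\]
On the other hand, applying \eqref{d1} twice, and Jensen's inequality for the expectation, gives
\[
\|A_{L,M,K}\|_\op\prec L^{-\frac32}M^{2\al}K^{-\frac12}.
\]
The geometric mean of these bounds is $L^{-3/4}K^{1/4}M^{2\al-3/4}$, which proves \eqref{d4}.
\end{proof}

\section{On the stochastic terms: the contraction}

We separate the high-to-low interactions by writing
\[
A_N=G_N+B_N,\qquad B_N=\sum_{L\ll M}A_{L,M}.
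\]
For finite $N$, this sum has finitely many nonzero terms. By translation invariance, $\E[A_{L,M}A_{M,K}]=0$ unless $K=L$. Hence
\[
\Gamma_N:=\E[B_NA_N]=\E[B_NG_N].
\]

\begin{lemma}\label{LEM:Gam}
We have $\Gamma_N=\sum_{M\ge8L}\Gamma_{L,M}$, where $\Gamma_{L,M}=\P_L\Gamma_{L,M}\P_L$ is independent of $N$ for $N\ge2M$, and
\[
\|\Gamma_{L,M}\|_\op+\|\Gamma_{L,M}h\|_*+\|\Gamma_{L,M}\Psi_N\|_*\prec L^{-\frac34}M^{3\al-\frac34}.
\]
\end{lemma}

\begin{proof}
For $t'\le t$, \eqref{Psi} gives
\[
\sigma_k(t,t'):=\E[\ft\Psi(-k,t)\ft\Psi(k,t')]=\jb k^{2\al-2}\Big(\frac{t'}2\cos((t-t')\jb k)+O(\jb k^{-1})\Big).
\]
Define $\Gamma_{L,M}v=\I\big(\sum_{n\sim L}e_n\int_0^t\mathcal A_n(t,t')\ft v(n,t')dt'\big)$, where
\[
\mathcal A_n(t,t')=\sum_{\substack{k\sim M,\ |k|\le N\\ \jb{n+k}\ge16L}}\frac{\sin((t-t')\jb{n+k})}{\jb{n+k}}\,\sigma_k(t,t').
\]
These operators vanish for $M<8L$, and their sum is $\Gamma_N$. We claim that
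\begin{equation}\label{G1}
\Big|\int_J\mathcal A_n(t,t')e^{\pm it'\jb n}dt'\Big|+\Big|\int_I\mathcal A_n(t,t')e^{\pm it\jb n}dt\Big|\les M^{2\al-1}\log M
\end{equation}
for all intervals $J\subset[0,t]$ and $I\subset[t',T]$.

For the first integral, put $\Phi(y)=\frac14\int_Jt'\sin((t-t')y)e^{\pm it'\jb n}dt'$. For the second, put $\Phi(y)=\frac14\int_It'\sin((t-t')y)e^{\pm it\jb n}dt$. In either case $\Phi$ is odd, and integration by parts gives
\[
|\Phi(y)|+|\Phi'(y)|\les\mu(y):=\sum_\pm\jb{y\pm\jb n}^{-1}.
\]
The error term in $\sigma_k$ contributes $O(M^{2\al-1})$ to \eqref{G1}. The main term contributes
\[
\sum_k\frac{\jb k^{2\al-2}}{\jb{n+k}}\Big(\Phi(\jb{n+k}+\jb k)+\Phi(y_k)\Big),\qquad y_k=\jb{n+k}-\jb k.
\]
Since $\mu(\jb{n+k}+\jb k)\les M^{-1}$, the first part is $O(M^{2\al-1})$. It remains to sum $\varphi(k)=\jb k^{2\al-2}\jb{n+k}^{-1}\Phi(y_k)$. From \eqref{c1} and $|y_k|\le2L$, we have
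\begin{equation}\label{G2}
\sum_{k\sim M}\mu(y_k)\les L^{-1}M^3\log M.
\end{equation}

\smallskip\noindent$\bullet$ {\bf Case 1:} $M\le16L$. Here \eqref{G2} gives $\sum_k|\varphi(k)|\les M^{2\al-1}\log M$.

\smallskip\noindent$\bullet$ {\bf Case 2:} $M\ge32L$. The condition $\jb{n+k}\ge16L$ is now automatic, so $k$ runs over the lattice points of a spherical shell $\mathcal S$ centered at the origin. On the unit cube centered at $k$, we have $|\nabla\varphi|\les LM^{2\al-4}\mu(y_k)$, because $|\nabla_ky_k|\les L/M$. The union of these cubes differs from $\mathcal S$ by a set of volume $O(M^2)$, on which $|\varphi|\les M^{2\al-3}$. By \eqref{G2},
\[
\Big|\sum_k\varphi(k)-\int_{\mathcal S}\varphi(k)\,dk\Big|\les M^{2\al-1}\log M.
\]
If $n=0$, then $\varphi=0$. Otherwise, changing variables from the polar angle to $y$ gives
\[
\int_{S^2}\varphi(\rho\nu)\,d\nu=\frac{2\pi\jb\rho^{2\al-2}}{\rho|n|}\int_{y^-}^{y^+}\Phi(y)\,dy,\qquad y^\pm=\jb{\rho\pm|n|}-\jb\rho.
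\]
As $\Phi$ is odd and bounded, the last integral is $O(|y^++y^-|)=O(|n|^2M^{-3})$. Hence $\int_{\mathcal S}\varphi=O(M^{2\al-2})$, and \eqref{G1} is proved.

\smallskip
It follows from \eqref{G1} that the multipliers
\[
m_n(I,J)=\jb n^{-1}\int_I\int_{J\cap[0,t]}e^{\pm it\jb n}\mathcal A_n(t,t')e^{\pm it'\jb n}dt'dt
\]
satisfy $|m_n(I,J)|\les d\min(|I|,|J|)\le d(|I||J|)^{1/2}$, where $d=L^{-1}M^{2\al-1}\log M$. They play the role of \eqref{qI} for $\Gamma_{L,M}$. Lemmas \ref{LEM:net} and \ref{LEM:Y} give $\|\Gamma_{L,M}\|_\op\prec d$, and \eqref{h} gives $\|\Gamma_{L,M}h\|_*\prec L^{1/2}d$.

A profile increment of $\Gamma_{L,M}\Psi_N$ is a combination of the Gaussian functions
\[
\sum_{n\sim L,\,|n|\le N}e_n\jb n^{\al-1}\int_0^Tm_n(I,[t',T])e^{\mp it'\jb n}d\beta_n(t').
\]
Their second moments in $L^2$ are $\les L^{2\al+1}d^2|I|$. By Lemma~\ref{LEM:net}, $\|\Gamma_{L,M}\Psi_N\|_*\prec L^{\al+1/2}d$. Finally, $L^{\al+1/2}d\le L^{-3/4}M^{3\al-3/4}\log M$.
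\end{proof}

\section{Random operators}\label{SEC:op}

In this section, we prove Proposition~\ref{PROP:main}. Fix $0<r<\frac12-2\al$ and $\frac12+\al<\rho\le\frac34$, and set $\X^\g=X^{r,\g}\times X^{\frac34,\g}$.

\begin{lemma}\label{LEM:conv}
Let $\dl=\dl(\al,r,\rho)$ be sufficiently small. As $N\to\infty$, the following converge almost surely:
\begin{itemize}
\item $G_N$ in $\L(X^{r,\g};X^{r,\g'})$, $B_N$ in $\L(X^{\rho,\g};X^{\frac34,\g'})$, and $B_NG_N$ in $\L(X^{r,\g};X^{\frac34,\g'})$;
\item $(Y_N,B_NY_N)$ and $(A_N\phi_\theta,B_NA_N\phi_\theta)$ in $\X^\g$, uniformly in $\theta$;
\item $(A_Nz,B_NA_Nz)$ in $\X^\g$, for $z=S(t)\uu$ with $\uu\in\H^0$ fixed.
\end{itemize}
Moreover, $\E\sup_N\|(A_Nz,B_NA_Nz)\|_{\X^\g}\les\|\uu\|_{\H^0}$.
\end{lemma}

\begin{proof}
We have $Y_N=\sum_{M,K}Y_{M,K}$, and Wick's formula gives
\begin{gather*}
B_NG_N=\Gamma_N+\sum_{L\ll M}\sum_{K\le8M}A_{L,M,K},\qquad
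B_NA_Nh=\Gamma_Nh+\sum_{L\ll M}\sum_KA_{L,M,K}h,\\
B_NY_N=2\Gamma_N\Psi_N+\sum_{L\ll M}\sum_KY_{L,M,K}.
\end{gather*}
Insert the Sobolev weights into Lemmas \ref{LEM:dyad} and \ref{LEM:Gam}. In the asserted norms, and with the supremum over $N$ and $\theta$, each dyadic piece is $\prec\Ld^{-a}$, where $a$ is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|c|c|c|}\hline
pieces of & $G_N$ & $B_N$ & $A_Nh$, $Y_N$ & the triple sums & the $\Gamma_N$ terms\\ \hline
$a$ & $\frac12-\al-r$ & $\rho-\frac12-\al$ & $\frac12-2\al-r$ & $\frac12-2\al$ & $\frac34-3\al$\\ \hline
\end{tabular}
\end{center}
All these exponents are positive. For small $\dl$, the expectations of the suprema are therefore summable over the dyadic parameters. Each piece is constant in $N$ for $N\ge4\Ld$, so dominated convergence finishes the proof.
\end{proof}

The limit of $B_N$ is defined only on functions of regularity above $\frac12+\al$. To solve $(1+2A_N)w=w_0$, we therefore take $B_Nw$ as an additional unknown. Define
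\[
\K_N(w',R)=2\big(G_N(w'-2R),\ B_NG_N(w'-2R)+B_NR\big).
\]
By Lemma~\ref{LEM:conv}, $\K_N$ converges almost surely to some $\K_\infty$ in $\L(\X^\g;\X^{\g'})$. These operators are causal, and their outputs have zero Cauchy data. Let $\|\cdot\|_t$ denote the norm of $\X^\g$ on $[0,t]$. Since $\g'=\g+\dl$, we have
\begin{equation}\label{K1}
\|\K_Nx\|_t\le Ct^\dl\|x\|_t.
\end{equation}
Here and in the next lemma, constants may depend on the realization of the noise.

\begin{lemma}\label{LEM:inv}
Almost surely, $1+\K_N$ is invertible on $\X^\g$ for every $N\le\infty$, and $\|(1+\K_N)^{-1}y\|_t\le C\|y\|_t$ uniformly in $N$ and $t\le T$. The inverses converge in norm.
\end{lemma}

\begin{proof}
Let $x^t$ be obtained from $x$ by freezing its profiles after time $t$, that is, by continuing $x$ as a free wave. Then $\|x^t\|_T=\|x\|_t$. The profiles of $\K_N(x^{t+\eta}-x^t)$ vanish on $[0,t]$ and are $\g'$-H\"older continuous. Hence
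\[
\|\K_Nx\|_{t+\eta}\le C\|x\|_t+C\eta^\dl\|x\|_{t+\eta}.
\]
Let $y=(1+\ld\K_N)x$ with $0\le\ld\le1$. If $C\eta^\dl\le\frac12$, we obtain $\|x\|_{t+\eta}\le2\|y\|_{t+\eta}+2C\|x\|_t$. Also $\|x\|_0=\|y\|_0$. Iteration gives $\|x\|_t\le C'\|y\|_t$, uniformly in $\ld$ and $N$. The method of continuity in $\ld$ yields invertibility, and the resolvent identity yields convergence.
\end{proof}

For $N\le\infty$, define
\begin{equation}\label{R}
\RR_N(w_0,w_1)=w'-2R,\qquad\text{where }(w',R)=(1+\K_N)^{-1}(w_0,w_1).
\end{equation}
Then $\RR_N\to\RR_\infty$ in $\L(\X^\g;X^{r,\g})$. For finite $N$ and $w_0\in X^{r,\g}$, we have
\begin{equation}\label{R2}
(1+2A_N)^{-1}w_0=\RR_N(w_0,B_Nw_0).
\end{equation}
Indeed, let $w$ be the right-hand side. The two components of \eqref{R} read
\[
w'=w_0-2G_Nw,\qquad R=B_Nw_0-2B_NG_Nw-2B_NR.
\]
Thus $R=B_Nw'-2B_NR=B_Nw$, and so $w=w_0-2G_Nw-2B_Nw$.

\begin{proof}[Proof of Proposition \ref{PROP:main}]
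For $F\in L^1([0,T]\times\T^3)$, we have $\I F=\int F(\theta)\phi_\theta\,d\theta$. By Minkowski's inequality and the uniformity in $\theta$ in Lemma~\ref{LEM:conv}, the operators $F\mapsto(A_N\I F,B_NA_N\I F)$ converge in $\L(L^1;\X^\g)$. From \eqref{ZE} and \eqref{R2}, we get
\[
\EE_NF=2\RR_N(A_N\I F,B_NA_N\I F),\qquad Z_N(\uu)=-\RR_N(Y_N,B_NY_N)-2\RR_N(A_Nz,B_NA_Nz).
\]
Both convergence statements follow. The last term is linear in $\uu$, so the continuity in probability follows from the moment bound in Lemma~\ref{LEM:conv}.
\end{proof}

\section{Proof of Theorem \ref{THM:2}}

In this section and the next, we take $T=1$ and work on an event of probability one on which the preceding convergences hold. Write $(F,g)=\int_0^1\int_{\T^3}Fg\,dxdt$ and $g_\tau(t)=\ind_{t<\tau}(\tau-t)^2$. We first show that every solution obeys an a priori bound.

\begin{lemma}\label{LEM:apr}
There is a random $\tau_0\in(0,1]$, independent of $N\le\infty$ and of the data, with the following property. If $\tau\le\tau_0$ and $v\in L^2([0,\tau]\times\T^3)$ solves \eqref{v2}, then
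\[
\tfrac1{32}\|vg_\tau\|_{L^2_{t,x}}^2\le(z+Z_N(\uu),g_\tau)+8.
\]
\end{lemma}

\begin{proof}
Let $0\le F\in L^1([0,\tau]\times\T^3)$. Since $\sin t\ge\frac45t$ on $[0,1]$, we have
\[
\int_{t'}^\tau\sin(t-t')(\tau-t)^2dt\ge\tfrac1{15}(\tau-t')^4.
\]
Therefore $(\I F,g_\tau)\ge\frac1{15}(F,g_\tau^2)$.

Let $F_j$ be the part of $F$ where $2^{-j-1}\tau<\tau-t\le2^{-j}\tau$, and put $t_j=\tau-2^{-j}\tau$, $j\ge0$. The profiles of $\EE_NF_j$ vanish on $[0,t_j]$. By Proposition~\ref{PROP:main}, the spatial mean of $\dt\EE_NF_j(t)$ is $O((t-t_j)^\g\|F_j\|_{L^1})$. Integrating in time, we find
\[
|(\EE_NF_j,g_\tau)|\le C(2^{-j}\tau)^{4+\g}\|F_j\|_{L^1}\le16C\tau^\g(F_j,g_\tau^2).
\]
For small $\tau_0$, we conclude that $(\I F-\EE_NF,g_\tau)\ge\frac1{16}(F,g_\tau^2)$. Pairing \eqref{v2} with $g_\tau$ now gives
\[
\tfrac1{16}\|vg_\tau\|_{L^2}^2\le(z+Z_N(\uu),g_\tau)+\|vg_\tau\|_{L^2},
\]
and it remains to use $x\le\frac1{32}x^2+8$.
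\end{proof}

Let $\I_0$ be the Duhamel operator of $\dt^2-\Delta$. For $0<\tau\le\frac14$ and $0<\eta\le\tau^2$, consider the tube around a light ray
\[
\TT_{\tau,\eta}=\{(t,x):0\le t\le\tau,\ |x-(t,0,0)|\le\eta\}.
\]

\begin{lemma}\label{LEM:tube}
If $F\ge0$ is integrable, then
\[
\|\I_0F\|_{L^2([0,3\tau]\times\T^3)}\ges|\log\eta|^{1/2}\int_{\TT_{\tau,\eta}}F.
\]
\end{lemma}

\begin{proof}
By Kirchhoff's formula, a unit source at $(t_0,y)$ produces, at time $t$, the uniform measure of mass $t-t_0$ on the sphere $|x-y|=t-t_0$. By positivity, we may assume that $F$ is supported in the tube. We may then work in $\R^3$. Let $m=\int F$ and fix $t\in[2\tau,3\tau]$.

Under the above measure, the variable $t-x_1$ has density $\frac12$ on $[a,a+2(t-t_0)]$, where $a=t_0-y_1\in[-\eta,\eta]$. Consequently, for $\eta\le\ell\le\tau/2$, the integral of $\I_0F(t)$ over the slab $\{\ell<t-x_1<2\ell\}$ equals $m\ell/2$.

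Also, $\I_0F(t)$ is supported in $|x|\le t+\eta$. In the slab, this forces $x_2^2+x_3^2\le18\tau\ell$, so the support meets the slab in a set of volume $\les\tau\ell^2$. By the Cauchy--Schwarz inequality, the integral of $(\I_0F(t))^2$ over the slab is $\ges m^2/\tau$. We sum over the disjoint slabs with $\ell=2^j\eta$, of which there are $\ges|\log\eta|$, and integrate in $t$.
\end{proof}

We obtain a necessary condition for existence that involves only the free wave. Write $[z]^-=\max(-z,0)$.

\begin{lemma}\label{LEM:nec}
Let $4\tau\le\tau_0$, $N\le\infty$, and $\uu\in\H^0$. If \eqref{v2} has a solution $v\in L^2([0,4\tau]\times\T^3)$, then
\begin{equation}\label{nec}
\mathcal M_\tau(\uu):=\sup_{0<\eta\le\tau^2}|\log\eta|^{1/4}\,\big\|[S(t)\uu]^-\big\|_{L^2(\TT_{\tau,\eta})}\le C.
\end{equation}
The constant depends only on $\tau$, $r$, and upper bounds for $\|\uu\|_{\H^0}$, $\|Z_N(\uu)\|_{X^{r,\g}}$, and $\|\EE_N\|$.
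\end{lemma}

\begin{proof}
Lemma~\ref{LEM:apr} bounds $v$ in $L^2([0,3\tau]\times\T^3)$. On this interval, write
\[
v=z+w-\I_0(v^2),\qquad w=Z_N(\uu)+\EE_N(v^2)+(\I_0-\I)(v^2).
\]
The multiplier defining $\I_0-\I$ is $O(\jb n^{-2})$, so this operator maps $L^1_{t,x}$ into $L^\infty_tH^r$ for $r<\frac12$. Thus $w$ is bounded in $L^\infty_tH^r$. The H\"older and Sobolev inequalities give $\|w\|_{L^2(\TT_{\tau,\eta})}\le C\eta^r$.

The equation also bounds $\I_0(v^2)$ in $L^2_{t,x}$. By Lemma~\ref{LEM:tube}, $\|v\|_{L^2(\TT_{\tau,\eta})}\le C|\log\eta|^{-1/4}$. Finally, $\I_0(v^2)\ge0$ implies $[z]^-\le|v|+|w|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:2}]
Let $\mathcal B$ be the set of $\uu\in\H^0$ such that $\mathcal M_{1/m}(\uu)=\infty$ for every integer $m\ge4$. Each $\mathcal M_\tau$ is lower semicontinuous. By Baire's theorem, $\mathcal B$ is a dense $G_\dl$ set once we show that each open set $\{\mathcal M_\tau>C\}$ is dense.

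Take a real smooth $\chi$ supported in $\{|x|<\eta\}$, with $\|\chi\|_{L^2}=1$. For $\ld\in\N$, the free wave $b_\ld=\operatorname{Re}e^{-itD}(e^{i\ld x_1}\chi)$ has Cauchy data bounded in $\H^0$ by an absolute constant. As $\ld\to\infty$, we have $\jb{n+(\ld,0,0)}-\ld\to n\cdot(1,0,0)$ for each $n$. Hence
\[
b_\ld-\chi(x-(t,0,0))\cos(\ld(x_1-t))\to0\quad\text{in }C([0,1];L^2),
\]
and $\|[b_\ld]^-\|^2_{L^2(\TT_{\tau,\eta})}\to\tau/4$. Given $z=S(t)\uu$ and $\eps>0$, it follows that, for large $\ld$,
\[
\|[z+\eps b_\ld]^-\|_{L^2(\TT_{\tau,\eta})}\ge\tfrac13\eps\sqrt\tau-\|z\|_{L^2(\TT_{\tau,\eta})}.
\]
For small $\eta$, the right-hand side exceeds $C|\log\eta|^{-1/4}$. This proves density.

Part (i) follows from Lemma~\ref{LEM:nec}. For (ii), it suffices to show that every subsequence has a further subsequence along which the convergence is almost sure. By Proposition~\ref{PROP:main}\,(ii), we may thus assume that $\sup_{j,N}\|Z_N(\uu_j)\|_{X^{r,\g}}<\infty$ almost surely. Let $\tau=1/m\le\tau_0/4$. If $\sup_NT_N(\uu_j)>4\tau$ for infinitely many $j$, then \eqref{nec} bounds $\mathcal M_\tau(\uu_j)$ along these $j$. Lower semicontinuity gives $\mathcal M_\tau(\uu)<\infty$, contradicting $\uu\in\mathcal B$.
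\end{proof}

\section{On the dependence of the null set on the data}\label{SEC:flow}

We now prove Theorem~\ref{THM:3}. For finite $N$ and $z=S(t)\uu$, set
\[
W_N\uu=(1+2A_N)^{-1}z=\RR_N(z,B_Nz),\qquad\text{so that}\quad z+Z_N(\uu)=W_N\uu+Z_N(0).
\]
On the event of Section~\ref{SEC:op} where $\RR_N$ and $B_N$ converge, $W_N$ converges to a limit $W_\infty$ in $\L(\H^\rho;X^{r,\g})$. This event does not involve the data. If $s>\frac12+\al$, we choose $\rho=\min(s,\frac34)$, intersect the events for $T\in\N$, and apply Lemma~\ref{LEM:det}. This proves (i).

Let $0<s\le\frac12+\al$ and $T=1$. We prove (ii) in three steps.

\smallskip\noindent$\bullet$ {\bf Step 1:} \emph{Small data that resonate with the noise.} Let $\ld_j=\sum_{\jb k<2^j}\jb k^{-3}$, which tends to infinity. Define real free waves $z_j=S(t)\uu_j$ by
\[
z_j=\frac1{\ld_j}\sum_{K<2^j}\P_K\zeta,\qquad\ft\zeta(k,t)=\jb k^{-2-\al}\int_0^1\sin((t-t')\jb k)\,d\beta_k(t').
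\]
Then $\E\|\uu_j\|^2_{\H^{1/2+\al}}\les\ld_j^{-1}$.

We repeat the proof of Lemma~\ref{LEM:chain}\,(ii) with the weight $\jb{n_0}^{-2-\al}$ in place of $\jb{n_0}^{\al-1}$, and without the constraint $t_1>t'_0$. Together with Lemma~\ref{LEM:net}, it shows that for $L\ll K$ the centered part of $A_{L,K}\zeta$ has $X^{0,\g'}$ norm $\prec K^{-\frac12-\al}c(L,K)=K^{-\frac32}$. Summing, we get $\E\|B_\infty z_j-\E B_\infty z_j\|_{X^{3/4,\g}}\les\ld_j^{-1}$. The expectation is
\[
\E B_\infty z_j=\frac1{\ld_j}\,\I\bigg(\sum_{16\le\jb k<2^j}\jb k^{-3}\Big(\frac t2+O(\jb k^{-1})\Big)\bigg),
\]
which converges in $X^{\frac34,\g}$ to $b=\I(t/2)=\frac12(t-\sin t)$. Hence, almost surely along a subsequence,
\begin{equation}\label{F1}
\uu_j\to0\ \text{ in }\H^s,\qquad W_\infty\uu_j\to w:=\RR_\infty(0,b)\ \text{ in }X^{r,\g}.
\end{equation}
We fix such a realization of the noise.

\smallskip\noindent$\bullet$ {\bf Step 2:} \emph{The test functions detect the limit.} By \eqref{K1}, Lemma~\ref{LEM:inv}, and \eqref{R}, we have
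\[
\|w+2b\|_{X^{r,\g}_\tau}\le C\tau^\dl\|b\|_{X^{3/4,\g}_\tau}=C\tau^\dl\|b\|_{X^{r,\g}_\tau}.
\]
Since $b$ does not depend on $x$, the same bound holds with $w$ replaced by its spatial mean $\bar w$. Thus $\bar w$ does not vanish identically on any interval $[0,\tau]$. The third derivative of $\tau\mapsto(w,g_\tau)$ is $2\bar w(\tau)$. We can therefore choose $\tau_m\to0$, with $0<\tau_m\le\tau_0$, such that $(w,g_{\tau_m})\ne0$.

\smallskip\noindent$\bullet$ {\bf Step 3:} \emph{A category argument.} Fix $m$. For finite $N$, $\ell_N(\uu)=(W_N\uu,g_{\tau_m})$ is a bounded linear functional on $\H^s$, and $\ell_N\to\ell_\infty$ on smooth data. We have $\limsup_N\|\ell_N\|=\infty$. Otherwise $|\ell_\infty(\uu_j)|\les\|\uu_j\|_{\H^s}\to0$, contrary to \eqref{F1} and Step 2.

For each $k\in\N$, the open set $\bigcup_{N\ge k}\{\ell_N<-k\}$ is dense. Indeed, the infimum of $\ell_N$ over a ball of radius $\eps$ with smooth center $\uu$ is $\ell_N(\uu)-\eps\|\ell_N\|$, and $\ell_N(\uu)$ is bounded in $N$. Hence there is a dense $G_\dl$ set on which $\liminf_N\ell_N(\uu)=-\infty$ for every $m$.

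On the other hand, if $T_N(\uu)>\tau_m$, then Lemma~\ref{LEM:apr} gives $\ell_N(\uu)\ge-8-(Z_N(0),g_{\tau_m})$, which is bounded below uniformly in $N$. For $\uu$ in the above set, we conclude that $T_N(\uu)\le\tau_m$ for infinitely many $N$, for every $m$. This completes the proof of Theorem~\ref{THM:3}.

\section{On rougher noises}\label{SEC:al}

We finish with the proof of Proposition~\ref{PROP:al}. We may assume $\tau\le1$ and $r\le\min(s,\frac12)$. Let $\Pi=1-\pi_{N/2}$. On the event in question, \eqref{v1}, \eqref{Str}, and \eqref{Sob} give
\begin{equation}\label{L1}
\|\Pi Y_N(\tau)\|_{L^2}\les_{C_0,\uu}N^{-r}+N^{-1}\|\Psi_N\|_{L^1_\tau L^\infty_x}.
\end{equation}
Bernstein's inequality from $L^{24}$ and Gaussian moment bounds yield $\E\|\Psi_N\|_{L^1_\tau L^\infty_x}\les N^{\al+\frac58}$. Since $\al\ge\frac14$, the right-hand side of \eqref{L1} is $o(N^{2\al-\frac12})$ in probability. By the Carbery--Wright inequality, it suffices to prove that, for large $N$,
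\begin{equation}\label{L2}
\E\|\Pi Y_N(\tau)\|_{L^2}^2\ges_\tau N^{4\al-1}.
\end{equation}

The coefficient $\ft Y_N(n,\tau)$ is a double Wiener integral. Its symmetric kernel, for $k_1+k_2=n$, is
\[
\frac{\jb{k_1}^{\al-1}\jb{k_2}^{\al-1}}{\jb n}\int_{t_1\vee t_2}^\tau\sin((\tau-t)\jb n)\sin((t-t_1)\jb{k_1})\sin((t-t_2)\jb{k_2})\,dt.
\]
We keep only the pairs with $N/2<|k_1|,|k_2|\le N$ that form an angle of at most $N^{-1/2}$. Partitioning the directions into $O(N)$ sets of this diameter and using the Cauchy--Schwarz inequality, we find $\ges N^5$ such pairs. They satisfy $|n|>N/2$ and $|\kappa|\le1$, where $\kappa=\jb{k_1}+\jb{k_2}-\jb n$.

For $0\le t_1\le\frac\tau4\le t_2\le\frac\tau2$, the time integral equals
\[
-\frac14\operatorname{Im}\Big(e^{i(\tau\jb n-t_1\jb{k_1}-t_2\jb{k_2})}\int_{t_2}^\tau e^{it\kappa}dt\Big)+O(N^{-1}),
\]
since the other terms oscillate in $t$ at frequency $\ges N$. The inner integral has modulus at least $\tau/4$. Integrating the square first in $t_1$ and then in $t_2$ gives a lower bound $\ges\tau^4$ for large $N$. Each pair thus contributes $\ges_\tau N^{4\al-6}$, and \eqref{L2} follows.

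\end{document}
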